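\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sumtheorem}{Theorem}
\renewcommand{\thesumtheorem}{\Alph{sumtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nH}{\mathbb H}
\newcommand{\nR}{\mathbb R}
\newcommand{\nD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{An elementary approach to Loewner-energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mesikepp described the curves in $\nH$ of least Loewner energy that end at a given point, and those that weld a given pair $x<0<y$. We give a short common proof of his two theorems. Both constraints say that two solutions of the centered Loewner equation meet at the origin. Completing a square then gives existence, uniqueness and the minimal energy, with no compactness argument. One conserved function, evaluated at the meeting time, gives the conformal weldings, the universal quartic and the limiting cubic.
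\end{abstract}

\subjclass[2020]{30C35, 30C75}
\maketitle

\section{Introduction and main results}

\subsection{Loewner energy and the two questions}
A simple curve $\gamma$ growing from $0$ into the upper half plane $\nH$ is encoded by its Loewner driving function $\lambda:[0,T]\to\nR$. Its \emph{Loewner energy} \cite{FS,Wang} is
\[
I(\gamma)=I(\lambda)=\frac12\int_0^T\dot\lambda(t)^2\,dt,
\]
or $+\infty$ if $\lambda$ is not absolutely continuous. Mesikepp \cite{Mes} studied two constrained problems for $I$, in both of which $T$ is free.
\begin{enumerate}[$(i)$]
\item Which curves from $0$ to a given point of $\nH$ have the least energy?
\item Which curves have the least energy among those that weld given points $x_0<0<y_0$ to their base?
\end{enumerate}
We reprove his answers, Theorems A and B of \cite{Mes}, in their detailed forms \cite[Thms.~3.3 and 4.4]{Mes}.

\subsection{Question $(i)$: the one-point minimizers}
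By scaling we may take the point to be $e^{i\theta}$. The solutions are called \emph{EMP curves}. The first part below is due to Wang \cite[Prop.~3.1]{Wang}, who obtained it from SLE.

\begin{sumtheorem}[Theorem \ref{Thm:EMP}]
\begin{enumerate}[$(i)$]
\item There is exactly one minimizer $\gamma_\theta$. It is SLE$_0(-8)$ and has energy $-8\log\sin\theta$.
\item Its driver and welding are \eqref{Eq:EMPDriver} and \eqref{Eq:EMPWeld}.
\item For any one $\theta\ne\pi/2$, these two formulas produce every non-vertical EMP curve, up to scaling, translation and reflection.
\item As $\theta\to0$, $\gamma_\theta$ converges to an arc of a cubic, which is half of a boundary geodesic pair.
\end{enumerate}
\end{sumtheorem}

\subsection{Question $(ii)$: the welding minimizers}
The solutions of the second problem are called \emph{EMW curves}.

\begin{sumtheorem}[Theorem \ref{Thm:EMW}]
\begin{enumerate}[$(i)$]
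\item There is exactly one minimizer. It is upwards SLE$_0(-4,-4)$ and has energy $-8\log\big(2\sqrt{-x_0y_0}/(y_0-x_0)\big)$.
\item Its driver is \eqref{Eq:EMWDriver}, and its welding solves \eqref{Eq:EMWWeld}.
\item Up to scaling and reflection, every non-vertical EMW curve is an initial arc of the quartic $(x^2+y^2)^2=-4xy$.
\item The only EMP curves that are also EMW curves are vertical segments.
\end{enumerate}
\end{sumtheorem}

\subsection{Methods and earlier work}
The two problems are treated separately in \cite{Mes}. Existence comes from compactness and from theorems on convergence of drivers and weldings, and the equation for a minimizer comes from optimizing at Lebesgue points. The EMP welding is obtained from the reversibility of the energy, Wong's regularity theorem and the classification of $C^1$ geodesic pairs in \cite{MRW}. The quartic is identified by constructing a Schwarz--Christoffel map and matching two solutions given by Cardano's formula.

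We need none of these steps. In each problem two solutions $a_t,b_t$ of the centered Loewner equation meet at $0$. They are complex conjugates in the first problem and real in the second. Two computations apply to both cases. The first writes the energy as a constant plus $\frac12\int(\dot\lambda-4/a-4/b)^2$. The second shows that, when this square vanishes, the Loewner flow preserves
\[
\Phi_{a,b}(w)=\int_w^\infty\frac{2u\,du}{(u-a)^2(u-b)^2}.
\]
At the meeting time $\Phi_{a,b}(w)$ is just $w^{-2}$, so the Riemann map of the minimizer can be read off. Beyond textbook facts, we quote only that a finite-energy driver generates a simple curve.

Both computations have precedents. For a conjugate pair and times before the meeting, the first is the case $\rho=-8$ of Krusell's integrated formula for the $\rho$-Loewner energy \cite{Krusell}, and a related identity appears in \cite{FS}. The boundary term at the meeting time is the subject of \cite[Lemmas 3.2 and 4.2]{Mes}, whose proofs use the existence of minimizers. We estimate it directly by squaring the Loewner equation, a device used in \cite{STW}. The second computation is an instance of the integral of motion of Alberts, Byun, Kang and Makarov \cite{ABKM}; see also \cite{Tsai,Zhang}. Up to changes of coordinate, $\Phi_{a,b}$ is the map $G_\theta$ of Marshall, Rohde and Wang \cite{MRW} in the conjugate case, and the Schwarz--Christoffel map of \cite{Mes} in the real case. Our contribution is to carry both computations through the meeting time, for both problems at once, and to deduce all of Theorems A and B from them.

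\subsection{Outline}
We fix notation in \S\ref{Sec:Background} and prove three lemmas on pairs of solutions in \S\ref{Sec:Pairs}. We apply them to the EMP curves in \S\ref{Sec:EMP} and to the EMW curves in \S\ref{Sec:EMW}.

\section{Background and notation}\label{Sec:Background}

\subsection{The Loewner equation}
A \emph{driver} is a continuous function $\lambda:[0,T]\to\nR$ with $\lambda(0)=0$. The equation $\dot g_t=2/(g_t-\lambda(t))$, $g_0(z)=z$, defines conformal maps $g_t$ from subdomains of $\nH$ onto $\nH$. They extend to a neighborhood of $\infty$, where $g_t(z)=z+O(1/z)$. We say that $\lambda$ \emph{generates} a curve $\gamma$ if the domain of $g_t$ is the unbounded component of $\nH\setminus\gamma[0,t]$ for each $t$. Put $G_t=g_t-\lambda(t)$ and $F_t=G_t^{-1}$. When $\lambda$ is absolutely continuous, $z_t=G_t(z)$ solves the \emph{centered equation}
\begin{equation}\label{Eq:Centered}
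\dot z_t=\frac2{z_t}-\dot\lambda(t)
\end{equation}
almost everywhere. Solutions are always understood to be locally absolutely continuous. Any two of them satisfy
\begin{equation}\label{Eq:Difference}
\frac{d}{dt}(z_t-w_t)=-\frac{2(z_t-w_t)}{z_tw_t}.
\end{equation}

We use the following facts. The first is \cite[Thm.~2(ii)]{FS} or \cite[Prop.~2.1]{Wang}. The others are standard; see \cite[Ch.~3--4]{Lawler}.
\begin{enumerate}[(L1)]
\item A driver of finite energy generates a simple curve with $\gamma(0)=0$ and $\gamma(0,T]\subset\nH$.
\item For such a curve, $z\in\nH$ equals $\gamma(s)$ exactly when the solution of \eqref{Eq:Centered} from $z_0=z$ reaches $0$ at time $s$. The map $F_T$ extends continuously to the closure of $\nH$, with $F_T(0)=\gamma(T)$. It maps two intervals $[x,0]$ and $[0,y]$ homeomorphically onto $\gamma$, and the rest of $\nR$ onto $\nR\setminus\{0\}$. A real $w\neq0$ has $F_T(w)=\gamma(s)$ exactly when the solution with $z_T=w$, followed backwards, reaches $0$ at time $s$.
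\item If $\lambda$ and $\gamma$ are continuous on $[0,T]$, and $\lambda$ generates $\gamma$ on $[0,t]$ for all $t<T$, then it does so on $[0,T]$. This follows from Carath\'eodory's kernel theorem.
\end{enumerate}
In (L2) we say that $\gamma$ \emph{welds $x$ to $y$ at its base}. Its \emph{welding} is the homeomorphism $\varphi:[x,0]\to[0,y]$ with $F_T\circ\varphi=F_T$. For $c>0$ the curve $c\gamma$ has driver $c\lambda(t/c^2)$ and welding $c\varphi(x/c)$, and the reflected curve $-\bar\gamma$ has driver $-\lambda$. Both have the same energy as $\gamma$.

\subsection{The upwards flow and SLE$_0$}
The \emph{upwards driver} of $\gamma$ is $\xi(t)=\lambda(T-t)-\lambda(T)$. Its flow is $\dot V=-2/(V-\xi)$, and at time $T$ this flow maps $\nH$ onto the complement of $\gamma+\xi(T)$. If $z_t$ solves \eqref{Eq:Centered}, then $z_{T-t}+\xi(t)$ follows the upwards flow.

A curve is \emph{SLE$_0(-8)$} with force point $z$ if $\dot\lambda=\Real\big({-8}/(\lambda-g_t(z))\big)$. It is \emph{upwards SLE$_0(-4,-4)$} with force points $x,y$ if $\dot\xi=4/(\xi-V_1)+4/(\xi-V_2)$, where $V_1,V_2$ follow the upwards flow from $x,y$.

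\section{Pairs of solutions that meet}\label{Sec:Pairs}

\begin{definition}
Let $\lambda$ be a driver of finite energy on $[0,T]$. A \emph{pair} for $\lambda$ consists of continuous functions $a,b$ on $[0,T]$ that vanish at a time $t_*$, solve \eqref{Eq:Centered} elsewhere, and are of one of two types:
\begin{enumerate}
\item[(P)] $t_*=T$, and $b_t\in\nH$, $a_t=\bar b_t$ for $t<T$;
\item[(W)] $t_*=0$, and $a_t<0<b_t$ for $t>0$.
\end{enumerate}
The \emph{data} of the pair are the values of $(a,b)$ at the other end of $[0,T]$.
\end{definition}

By (L1) and (L2), the curve ends at $z$ if and only if its driver has a pair of type (P) with data $(\bar z,z)$. It welds $x_0$ to $y_0$ at its base if and only if its driver has a pair of type (W) with data $(x_0,y_0)$. For either type and $t\neq t_*$, define the real quantities
\[
\sigma=\frac1a+\frac1b,\qquad Q=-\frac{(b-a)^2}{4ab}>0,
\]
and set $Q_{t_*}=1$.

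\begin{lemma}[Completing the square]\label{Lemma:Square}
For every pair,
\[
I(\lambda)=4\log\frac{Q_T}{Q_0}+\frac12\int_0^T(\dot\lambda-4\sigma)^2\,dt .
\]
\end{lemma}

\begin{proof}
By \eqref{Eq:Centered} and \eqref{Eq:Difference},
\[
\frac d{dt}\log Q=-\frac4{ab}-\frac2{a^2}-\frac2{b^2}+\dot\lambda\sigma=\dot\lambda\sigma-2\sigma^2 .
\]
Hence $\frac12\dot\lambda^2=4\frac d{dt}\log Q+\frac12(\dot\lambda-4\sigma)^2$. Integrate over compact intervals not containing $t_*$. By monotone convergence, it remains to show that $Q_t\to1$ as $t\to t_*$.

Let $z$ be $a$ or $b$, and let $J$ be the interval between $t_*$ and $t$. Put $\Delta=|J|$, $\mu=\max_J|z|$ and $\eta=(\int_J\dot\lambda^2)^{1/2}$. Since $\frac d{dt}z^2=4-2\dot\lambda z$, the Cauchy--Schwarz inequality gives
\[
|z_s^2-4(s-t_*)|\le2\mu\eta\sqrt\Delta\qquad(s\in J).
\]
Thus $\mu^2\le4\Delta+2\mu\eta\sqrt\Delta$, and so $\mu\le(2+2\eta)\sqrt\Delta$. As $t\to t_*$ we have $\eta\to0$, and therefore $z_t^2\sim4(t-t_*)$. This means $b_t\sim-a_t\sim2i\sqrt\Delta$ for type (P), and $b_t\sim-a_t\sim2\sqrt\Delta$ for type (W). In both cases $Q_t\to1$.
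\end{proof}

Next we solve $\dot\lambda=4\sigma$. Let $\eps=-1$ for type (P) and $\eps=1$ for type (W), and put
\[
m=\frac{a+b}2,\qquad h=\frac{|b-a|}2,\qquad\text{so that}\qquad ab=m^2-\eps h^2,\qquad\sigma=\frac{2m}{ab}.
\]

\begin{lemma}[The optimal pair]\label{Lemma:Optimal}
Fix data of either type, and let $\beta$ be the value of $m/h^3$ at the data. There is exactly one driver having a pair with these data and satisfying $\dot\lambda=4\sigma$ a.e. It is given by
\begin{equation}\label{Eq:Solution}
m_t=\beta h_t^3,\qquad 3h_t^2-\eps\beta^2h_t^6=12|t-t_*|,\qquad\lambda(t)=\tfrac43(m_0-m_t),
\end{equation}
where $h_t\ge0$ is the root with $\eps\beta^2h_t^4<1$. In particular, $12T$ is the value of $3h^2-\eps m^2$ at the data. The driver is $C^1$ on $[0,T]$, monotonic, and $C^\infty$ away from $t_*$, with
\begin{equation}\label{Eq:Speed}
\dot\lambda=\frac{8\beta h}{\beta^2h^4-\eps}.
\end{equation}
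\end{lemma}

\begin{proof}
Equation \eqref{Eq:Centered} for $a$ and $b$ is equivalent to $\dot m=\sigma-\dot\lambda$ and $\dot h=-2h/(ab)$. Together with $\dot\lambda=4\sigma$, this is the system
\begin{equation}\label{Eq:System}
\dot\lambda=\frac{8m}{ab},\qquad\dot m=-\frac{6m}{ab},\qquad\dot h=-\frac{2h}{ab}.
\end{equation}
Along any solution, $m/h^3$, $3\eps h^2-m^2-12t$ and $\lambda+\frac43m$ are constant. This gives \eqref{Eq:Solution}. The condition $\eps\beta^2h^4<1$ is automatic for type (P), and says $ab<0$ for type (W). On the interval of $h>0$ where it holds, $3h^2-\eps\beta^2h^6$ has positive derivative. Hence \eqref{Eq:Solution} determines $T$, $h$, $m$ and $\lambda$.

Conversely, the data lie in this interval. So \eqref{Eq:Solution} defines a continuous $h$ on $[0,T]$ that vanishes at $t_*$, is positive and smooth elsewhere, and takes the prescribed value at the other end. Differentiating gives \eqref{Eq:System} and \eqref{Eq:Speed}. The right side of \eqref{Eq:Speed} is continuous on $[0,T]$ and does not change sign, so $\lambda$ is $C^1$, monotonic and of finite energy.
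\end{proof}

For $a,b\in\mathbb C$, the function
\[
\Phi_{a,b}(w)=\int_w^\infty\frac{2u\,du}{(u-a)^2(u-b)^2}
\]
is single-valued near $\infty$, because the integrand is $O(u^{-3})$. It depends continuously on $(a,b)$, and $\Phi_{0,0}(w)=w^{-2}$. For $a\ne b$, differentiation verifies that
\begin{equation}\label{Eq:Closed}
\Phi_{a,b}=\frac2{(b-a)^3}\Big(\frac bM-aM+(a+b)\log M+a-b\Big),\qquad M(w)=\frac{w-b}{w-a},
\end{equation}
with $\log M(\infty)=0$. Analytic continuation to $w=0$ therefore gives
\begin{equation}\label{Eq:AtZero}
\Phi_{a,b}(0)=-\frac4{(b-a)^2}+\frac{2(a+b)}{(b-a)^3}\log\frac ba,
\end{equation}
where the path determines the branch of the logarithm.

\begin{lemma}[The conserved function]\label{Lemma:Conserved}
Let $\lambda$ be absolutely continuous on $[0,T]$. Let $a,b$ be continuous on $[0,T]$, and suppose that on $(0,T)$ they are non-vanishing solutions of \eqref{Eq:Centered} with $\dot\lambda=4/a+4/b$. Then for $0\le t\le T$ and $z$ near $\infty$,
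\[
\Phi_{a_t,b_t}(G_t(z))=\Phi_{a_0,b_0}(z).
\]
\end{lemma}

\begin{proof}
Write $w=G_t(z)$. Differentiating \eqref{Eq:Centered} in $z$ gives $\frac d{dt}\log G_t'(z)=-2/w^2$. With \eqref{Eq:Difference} we get
\[
\frac d{dt}\log\frac{G_t'(z)\,w}{(w-a)^2(w-b)^2}=-\frac2{w^2}+\Big(\frac2{w^2}-\frac{\dot\lambda}w\Big)+\frac4{wa}+\frac4{wb}=0
\]
on $(0,T)$. By continuity, the $z$-derivative of $\Phi_{a_t,b_t}\circ G_t$ is the same for all $t\in[0,T]$. These functions all vanish at $\infty$, so they are equal.
\end{proof}

\section{The energy minimizers to a point}\label{Sec:EMP}

For $0<\theta<\pi$ put
\[
\beta_\theta=\frac{\cos\theta}{\sin^3\theta},\qquad\tau_\theta=\frac16\Big(1-\frac12\cos2\theta\Big).
\]

\begin{theorem}\label{Thm:EMP}
Let $0<\theta<\pi$.
\begin{enumerate}[$(i)$]
\item (Uniqueness and energy) Exactly one curve $\gamma_\theta$ from $0$ to $e^{i\theta}$ has least energy. It is SLE$_0(-8)$ with force point $e^{i\theta}$, and $I(\gamma_\theta)=-8\log\sin\theta$. Its driver $\lambda_\theta$ is defined on $[0,\tau_\theta]$, monotonic, and $C^\infty$ on $[0,\tau_\theta)$.

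\item (Driver and welding) For $\theta<\pi/2$ and $B=1/(6\beta_\theta)$, the upwards driver is
\begin{equation}\label{Eq:EMPDriver}
\xi_\theta(t)=-\frac{4\sqrt2}{\sqrt3}\Big(\sqrt[3]{\sqrt{B^2+t^2}+t}-\sqrt[3]{\sqrt{B^2+t^2}-t}\,\Big)^{3/2},
\end{equation}
with $\xi_\theta(\tau_\theta)=-\frac43\cos\theta$. Also $\xi_{\pi-\theta}=-\xi_\theta$. For every $\theta$, the welding $\varphi_\theta:[x_\theta,0]\to[0,y_\theta]$ is
\begin{equation}\label{Eq:EMPWeld}
\varphi_\theta(x)=\frac{-x}{\sqrt{1+\pi\beta_\theta x^2}},
\end{equation}
where
\[
x_\theta=-\sqrt{\frac{\sin^3\theta}{\sin\theta-\theta\cos\theta}},\qquad y_\theta=\sqrt{\frac{\sin^3\theta}{\sin\theta+(\pi-\theta)\cos\theta}}.
\]

\item (Universality) Let $\theta\ne\pi/2$, and extend $\xi_\theta$ and $\varphi_\theta$ by their formulas. For $\alpha$ in the component of $(0,\pi)\setminus\{\pi/2\}$ containing $\theta$, put
\[
c=\sqrt{\beta_\alpha/\beta_\theta},\qquad t_\alpha=c^2\tau_\alpha,\qquad u_\alpha=cx_\alpha .
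\]
Then the upwards flow of $\xi_\theta$ on $[0,t_\alpha]$ produces $c\gamma_\alpha+\xi_\theta(t_\alpha)$, and $\varphi_\theta|_{[u_\alpha,0]}$ is the welding of $c\gamma_\alpha$. As $\alpha$ varies, $t_\alpha$ takes every positive value, and $u_\alpha$ takes every negative value at which \eqref{Eq:EMPWeld} is defined.

\item (Limiting curve) The upwards driver $\xi_0(t)=-\frac8{\sqrt3}\sqrt t$ on $[0,\frac1{12}]$ belongs to a curve $\gamma_0$ from $0$ to $1$. As $\theta\to0^+$, $\gamma_\theta\to\gamma_0$ uniformly on $[0,\frac1{12}]$. The maps $g_{\tau_\theta}$ of $\gamma_\theta$ converge to the map $g_{1/12}$ of $\gamma_0$, locally uniformly on the unbounded component $\Omega$ of $\nH\setminus\gamma_0$. Both $\gamma_0$ and $\gamma_0^*=1/\bar\gamma_0$ lie on the cubic
\begin{equation}\label{Eq:Cubic}
(4-3x)y^2=3x(x-1)^2 .
\end{equation}
They form a boundary geodesic pair in $(\nH;0,\infty,1)$: each is a hyperbolic geodesic in its component of the complement of the other. The bounded component of $\nH\setminus\gamma_0$ has angle $\pi/3$ at $1$.
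\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[$(a)$]
\item In \cite{Mes}, part $(iii)$ says that the welding extends to all $x\le0$. This is so for $\theta<\pi/2$. For $\theta>\pi/2$ the formula is real and finite only for $|x|<(\pi|\beta_\theta|)^{-1/2}$, and we have worded the statement accordingly.
\item The convergence of the curves in $(iv)$ is stated pointwise in \cite{Mes}. The limit $\theta\to\pi$ follows by reflection.
\end{enumerate}
\end{remark}

\begin{proof}
$(i)$ The data $(e^{-i\theta},e^{i\theta})$ have $Q_0=\sin^2\theta$. By Lemma \ref{Lemma:Square}, every curve ending at $e^{i\theta}$ has energy at least $-8\log\sin\theta$. Equality holds exactly when $\dot\lambda=4\sigma=\Real(8/b_t)$ a.e., which is the SLE$_0(-8)$ equation. Lemma \ref{Lemma:Optimal} provides exactly one such driver, with the stated regularity, with $\beta=\beta_\theta$, and with $12T=3\sin^2\theta+\cos^2\theta=12\tau_\theta$.

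\medskip
$(ii)$ By \eqref{Eq:Solution},
\begin{equation}\label{Eq:XiImplicit}
\xi_\theta(t)=-\tfrac43\beta_\theta h^3,\qquad\text{where}\qquad3h^2+\beta_\theta^2h^6=12t .
\end{equation}
This gives $\xi_{\pi-\theta}=-\xi_\theta$ and the value at $\tau_\theta$. For $\theta<\pi/2$, substitute $h^2=12B\sinh\phi$. By the triple-angle formula,
\[
t=B\sinh3\phi,\qquad\xi_\theta=-\frac{16}{\sqrt3}\sqrt B\,(\sinh\phi)^{3/2}.
\]
Since $\sqrt{B^2+t^2}\pm t=Be^{\pm3\phi}$, this is \eqref{Eq:EMPDriver} for all $t\geq0$.

For the welding, put $q_\theta(u)=(u-e^{i\theta})(u-e^{-i\theta})$. Lemma \ref{Lemma:Conserved} says that near $\infty$,
\begin{equation}\label{Eq:Pullback}
\Phi_{a_0,b_0}(F_t(w))=\Phi_{a_t,b_t}(w),\qquad0\le t\le\tau_\theta .
\end{equation}
Since $F_t$ is continuous up to $\nR$, we may continue this identity along the real axis. As $w$ moves from $\pm\infty$ towards $0$, the point $F_t(w)$ moves along $\nR$ from $\pm\infty$ to $0$ and then climbs $\gamma_\theta[0,t]$.

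Let $\Phi^\pm$ be the value at $0$ of $\Phi_{a_0,b_0}$ continued along $\nR$ from $\pm\infty$. Take $t=\tau_\theta$, so that the right side of \eqref{Eq:Pullback} is $w^{-2}$. If $\pm w>0$ and $F_{\tau_\theta}(w)=\gamma_\theta(s)$, we obtain
\[
w^{-2}=\Phi^\pm-\int_{\gamma_\theta[0,s]}\frac{2u\,du}{q_\theta(u)^2}.
\]
Hence $x_\theta^{-2}=\Phi^-$, $y_\theta^{-2}=\Phi^+$ and $\varphi_\theta(x)^{-2}-x^{-2}=\Phi^+-\Phi^-$. The argument of $M$ changes by $2\theta$ from $-\infty$ to $0$, and by $2\theta-2\pi$ from $+\infty$ to $0$. So \eqref{Eq:AtZero} gives
\[
\Phi^-=\frac1{\sin^2\theta}-\theta\beta_\theta,\qquad\Phi^+=\frac1{\sin^2\theta}+(\pi-\theta)\beta_\theta .
\]
The formulas for $\varphi_\theta$, $x_\theta$ and $y_\theta$ follow.

\medskip
$(iii)$ Formulas \eqref{Eq:XiImplicit} and \eqref{Eq:EMPWeld} involve $\theta$ only through $\beta_\theta$. In both, scaling the curve by $c$ replaces $\beta$ by $\beta/c^2$. Since $\beta_\alpha/c^2=\beta_\theta$, the upwards driver and the welding of $c\gamma_\alpha$ are given by the formulas for $\xi_\theta$ and $\varphi_\theta$, on $[0,t_\alpha]$ and $[u_\alpha,0]$ respectively. Moreover
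\[
12t_\alpha=\frac{3\cot\alpha+\cot^3\alpha}{\beta_\theta},\qquad u_\alpha^{-2}=\beta_\theta(\tan\alpha-\alpha).
\]
The first ranges over $(0,\infty)$. The second ranges over $(0,\infty)$ if $\theta<\pi/2$, and over $(\pi|\beta_\theta|,\infty)$ if $\theta>\pi/2$.

\medskip
$(iv)$ \emph{The curve $\gamma_0$.} Put $\tau_0=\frac1{12}$, $a_t=b_t=\sqrt{1-12t}$ and $\lambda_0(t)=\frac43(1-b_t)$. Then $\lambda_0$ has upwards driver $\xi_0$, and $\dot\lambda_0=8/b$, $\dot b=2/b-\dot\lambda_0$. So Lemma \ref{Lemma:Conserved} applies, and \eqref{Eq:Pullback} holds for $\theta=0$ too. By (L1), $\lambda_0$ generates a simple curve $\gamma_0$ on $[0,\tau_0)$. We have
\[
R(z):=\Phi_{1,1}(z)=\frac{3z-1}{3(z-1)^3},\qquad\Imag R(x+iy)=\frac{2y\big((4-3x)y^2-3x(x-1)^2\big)}{3|x+iy-1|^6}.
\]
By scaling, $\Phi_{b,b}(0)=1/(3b^2)$. Letting $w\to0$ in \eqref{Eq:Pullback} gives
\begin{equation}\label{Eq:Gamma0}
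R(\gamma_0(t))=\frac1{3(1-12t)},\qquad0\le t<\tau_0 .
\end{equation}
Thus $\gamma_0$ lies on \eqref{Eq:Cubic}, and as $t\to\tau_0$ it tends to $1$, the only pole of $R$. Set $\gamma_0(\tau_0)=1$. By (L3), $\lambda_0$ generates $\gamma_0$ on $[0,\tau_0]$.

The part of \eqref{Eq:Cubic} in $\nH$ consists of the graphs of $|1-x|\sqrt{3x/(4-3x)}$ over $(0,1)$ and over $(1,\frac43)$. By connectedness, $\gamma_0(0,\tau_0)$ is the first graph. Its slope at $1$ is $-\sqrt3$, which gives the angle $\pi/3$.

\smallskip
\emph{The curves stay in the unit disk $\nD$.} Let $0\le\theta<\pi/2$. For $\Real\zeta>0$ and $z\in\overline\nD\setminus\{e^{\pm i\theta}\}$ put
\[
L(\zeta)=\int_0^\infty\frac{2u\,du}{|u+\zeta|^4},\qquad R_\theta(z)=L(e^{i\theta})-\int_{[0,z]}\frac{2u\,du}{q_\theta(u)^2}.
\]
Here $L(\zeta)$ is the value at $0$ of $\Phi_{\bar\zeta,\zeta}$ continued along $\nR$ from $-\infty$. The function $L$ is continuous, $L(\zeta)\ge L(|\zeta|)=1/(3|\zeta|^2)$, and $R_0=R$. Write $b_t^\theta$ for the function $b_t$ of $\gamma_\theta$. Continuing \eqref{Eq:Pullback} from $-\infty$ to $w=0$ gives
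\begin{equation}\label{Eq:Level}
R_\theta(\gamma_\theta(t))=L(b_t^\theta)\in\nR,
\end{equation}
provided that $t<\tau_\theta$ and $\gamma_\theta[0,t]\subset\overline\nD$. On the other hand, $R_\theta$ is real at real points, and
\[
\frac d{ds}R_\theta(e^{is})=\frac{-i}{2(\cos s-\cos\theta)^2}.
\]
Integrating from $s=0$ if $s<\theta$, and from $s=\pi$ if $s>\theta$, shows that $R_\theta(e^{is})\notin\nR$ for $s\in(0,\pi)\setminus\{\theta\}$. Hence $\gamma_\theta$ cannot reach the unit circle before time $\tau_\theta$, and \eqref{Eq:Level} holds for all $t<\tau_\theta$.

\smallskip
\emph{The geodesic pair.} Let $G^\theta$ denote the map $G_{\tau_\theta}$ of $\gamma_\theta$. Lemma \ref{Lemma:Conserved} gives $R=(G^0)^{-2}$ near $\infty$, and hence throughout $\Omega$. The open arc $\gamma_0^*$ lies outside $\overline\nD$, so it lies in $\Omega$. Direct computation gives
\begin{equation}\label{Eq:Inversion}
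R(z)-\frac13=-R(1/z)=\frac{z^2(3-z)}{3(z-1)^3}.
\end{equation}
With \eqref{Eq:Gamma0}, this shows that $R$ maps $\gamma_0^*$ onto $(-\infty,0)$. Therefore $\gamma_0^*$ lies on \eqref{Eq:Cubic}, and $G^0(\gamma_0^*)$ is the positive imaginary axis. So $\gamma_0^*$ is the hyperbolic geodesic of $\Omega$ from $1$ to $\infty$. The anticonformal involution $z\mapsto1/\bar z$ of $\nH$ gives the corresponding statement for $\gamma_0$.

\smallskip
\emph{Convergence.} Let $\theta_n\to0^+$, and let $t_n\in[0,\tau_{\theta_n}]$ tend to $t\in[0,\tau_0]$. We claim that $\gamma_{\theta_n}(t_n)\to\gamma_0(t)$. By \eqref{Eq:Solution}, $b_{t_n}^{\theta_n}=m+ih$ with
\[
m\ge0,\qquad0\le h\le\sin\theta_n,\qquad m^2+3h^2=12(\tau_{\theta_n}-t_n).
\]
Hence $b^{\theta_n}_{t_n}\to\sqrt{1-12t}$.

Suppose $\zeta\ne1$ is a limit point of $\gamma_{\theta_n}(t_n)$. It lies in the closed upper half disk. The segment $[0,\zeta]$ avoids $1$, so we may pass to the limit in \eqref{Eq:Level}. We find that $t<\tau_0$ and $R(\zeta)=1/(3(1-12t))\ge\frac13$. By \eqref{Eq:Inversion}, $R<\frac13$ on $[-1,1)\setminus\{0\}$. So $\zeta$ is either $0$ or a point of the cubic in $\nH\cap\overline\nD$. Thus $\zeta\in\gamma_0$, and $\zeta=\gamma_0(t)$ by \eqref{Eq:Gamma0}.

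Every limit point is therefore $\gamma_0(t)$ or $1$, which proves the claim when $t=\tau_0$. Suppose that $t<\tau_0$ and that $1$ is a limit point. Fix $0<\delta<\dist(1,\gamma_0[0,t])$. Along a subsequence there are times $s_n\le t_n$ with $|\gamma_{\theta_n}(s_n)-1|=\delta$ and $s_n\to s\le t$. The previous paragraph, applied to $s_n$, gives $|\gamma_0(s)-1|=\delta$, a contradiction. This proves the claim. It implies uniform convergence on $[0,\tau_0]$, and also that the whole of $\gamma_\theta$ is eventually in any given neighborhood of $\gamma_0$.

Finally, join a small closed disk in $\Omega$ to $\infty$ by a path in $\Omega$ that ends in a vertical ray. For small $\theta$, the disk and the path miss $\gamma_\theta$. By Lemma \ref{Lemma:Conserved}, $G^\theta(z)^{-2}$ is then the integral of $2u/q_\theta(u)^2$ from $z$ to $\infty$ through the disk and along the path. This tends to $G^0(z)^{-2}$ uniformly on the disk. Taking square roots in $\nH$ and adding $\lambda_\theta(\tau_\theta)=\frac43\cos\theta$ gives the convergence of the maps $g_{\tau_\theta}$.
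\end{proof}

\section{The energy minimizers for weldings}\label{Sec:EMW}

\begin{theorem}\label{Thm:EMW}
Fix $x_0<0<y_0$, and put $r=-x_0/y_0$ and $\tau=\frac1{24}(x_0^2-4x_0y_0+y_0^2)$.
\begin{enumerate}[$(i)$]
\item (Uniqueness and energy) Exactly one driver has least energy among those that weld $x_0$ to $y_0$ at the base. It is upwards SLE$_0(-4,-4)$ with force points $x_0,y_0$, and its energy is
\[
-8\log\frac{2\sqrt{-x_0y_0}}{y_0-x_0}=-8\log\frac{2\sqrt r}{1+r}.
\]
Its upwards driver is defined on $[0,\tau]$, monotonic, and $C^\infty$ on $[0,\tau)$.

\item (Driver and welding) If $r=1$, the driver is $0$. Otherwise, with $B=(y_0-x_0)^3/(24|x_0+y_0|)$ and the principal power,
\begin{equation}\label{Eq:EMWDriver}
\lambda(t)=-\frac{16}{\sqrt3}\sgn(x_0+y_0)\,t^{3/2}\Big(B^{2/3}+2\Real\Big[\big(\sqrt{B^2-t^2}+it\big)^{2/3}\Big]\Big)^{-3/2},
\end{equation}
and $\lambda(\tau)=-\frac23(x_0+y_0)$. For every $r$, the welding satisfies
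\begin{equation}\label{Eq:EMWWeld}
W\big(M\circ\varphi\circ M^{-1}(v)\big)=W(v),\qquad-\infty<v\le y_0/x_0,
\end{equation}
where $M(w)=(w-y_0)/(w-x_0)$ and $W(v)=rv+1/v+(1-r)\log v$, with $\arg v=\pi$.

\item (Universal curve) Let $\lambda_\Gamma$ be \eqref{Eq:EMWDriver} on $[0,\pi/6]$, with $B=\pi/6$ and with $\sgn(x_0+y_0)$ replaced by $1$. It generates the loop $\Gamma$ of
\[
(x^2+y^2)^2=-4xy
\]
in $\nH\cup\{0\}$, leaving $0$ perpendicularly to $\nR$. For each $r\in(0,1)$, some initial arc $\Gamma[0,t_r]$ is an EMW curve with ratio $r$. The reflection $-\bar\Gamma$, with driver $-\lambda_\Gamma$, does the same for $r>1$. The set $\{z^2:z\in\Gamma\}$ is the circle $x^2+(y+1)^2=1$.

\item (Distinct families) The curve $\gamma_\theta$ is an EMW curve if and only if $\theta=\pi/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ The data $(x_0,y_0)$ have $Q_T=(y_0-x_0)^2/(-4x_0y_0)$. By Lemma \ref{Lemma:Square}, the energy is at least $4\log Q_T$, which is the stated value. Equality holds exactly when $\dot\lambda=4/a+4/b$ a.e. In terms of $V_1(t)=a_{T-t}+\xi(t)$ and $V_2(t)=b_{T-t}+\xi(t)$, this is the upwards SLE$_0(-4,-4)$ equation. Lemma \ref{Lemma:Optimal} provides exactly one such driver, with the stated regularity and with
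\[
\beta=\frac{4(x_0+y_0)}{(y_0-x_0)^3},\qquad12T=\frac{3(y_0-x_0)^2-(x_0+y_0)^2}4=12\tau .
\]

\medskip
$(ii)$ By \eqref{Eq:Solution}, $\lambda=-\frac43m=-\frac43\beta h^3$. This gives $\lambda(\tau)$ and the case $r=1$. Otherwise $B=1/(6|\beta|)$, and we substitute $h^2=12B\sin\phi$. The condition $\beta^2h^4<1$ becomes $0\le\phi<\pi/6$, and the triple-angle formula gives
\[
t=B\sin3\phi,\qquad\lambda=-\frac{16}{\sqrt3}\sgn(\beta)\sqrt B\,(\sin\phi)^{3/2}.
\]
This is \eqref{Eq:EMWDriver}, because $\sqrt{B^2-t^2}+it=Be^{3i\phi}$ and $1+2\cos2\phi=\sin3\phi/\sin\phi$.

Since $a_0=b_0=0$, Lemma \ref{Lemma:Conserved} gives
\begin{equation}\label{Eq:EMWMap}
F_t(w)^{-2}=\Phi_{a_t,b_t}(w)
\end{equation}
near $\infty$. The identity extends to $\nH$ analytically, and to the interval $(a_t,b_t)$ by continuity. The M\"obius map in \eqref{Eq:Closed} preserves $\nH$, so its argument on this interval is $\pi$. At $t=\tau$, \eqref{Eq:Closed} therefore reads
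\[
F_\tau^{-2}=\frac{2y_0}{(y_0-x_0)^3}\big(W\circ M-1-r\big)\qquad\text{on }(x_0,y_0).
\]
Now $F_\tau\circ\varphi=F_\tau$, and $M$ maps $(x_0,0]$ onto $(-\infty,y_0/x_0]$. This proves \eqref{Eq:EMWWeld}.

\medskip
$(iii)$ Take $\eps=1$, $t_*=0$ and $\beta=1/\pi$ in \eqref{Eq:Solution}. Then $B=\pi/6$ and the driver is $\lambda_\Gamma$. As $t$ goes from $0$ to $\pi/6$, $h_t^2$ increases from $0$ to $\pi$. For $0<t<\pi/6$, the restriction of $\lambda_\Gamma$ to $[0,t]$ is the driver of Lemma \ref{Lemma:Optimal} for the data $(m_t-h_t,m_t+h_t)$. It is therefore a minimizer, and its ratio
\[
r_t=\frac{h_t-m_t}{h_t+m_t}=\frac{\pi-h_t^2}{\pi+h_t^2}
\]
decreases from $1$ to $0$. Let $\Gamma$ be the curve generated on $[0,\pi/6)$. Put $w=0$ in \eqref{Eq:EMWMap} and use \eqref{Eq:AtZero} to get
\[
\Gamma(t)^{-2}=-\frac1{h_t^2}+\frac1{2\pi}\log\frac1{r_t}+\frac i2 .
\]
The real part tends to $-\infty$ as $t\to0$ and to $+\infty$ as $t\to\pi/6$. So $\Gamma$ leaves $0$ vertically and returns to $0$, and (L3) extends it to time $\pi/6$. Also $\Gamma^{-2}$ covers the whole line $\Imag\zeta=\frac12$. Since $z\mapsto z^{-2}$ is injective on $\nH$,
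\[
\Gamma\cap\nH=\{z\in\nH:\Imag(z^{-2})=\tfrac12\}=\{x+iy\in\nH:(x^2+y^2)^2=-4xy\}.
\]
The map $\zeta\mapsto1/\zeta$ sends the line, together with $\infty$, onto the circle $|\zeta+i|=1$. Reflection in the imaginary axis replaces $r$ by $1/r$ and $\lambda_\Gamma$ by $-\lambda_\Gamma$.

\medskip
$(iv)$ By \eqref{Eq:Speed}, every EMW driver has $\dot\lambda(0)=0$, while $\dot\lambda_\theta(0)=8\cos\theta$. So $\theta=\pi/2$ is necessary. Conversely, $\gamma_{\pi/2}=[0,i]$ has zero energy and welds $-1$ to $1$.
\end{proof}

\end{document}
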